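# The Microscopic Coupling of $N=2$ Supersymmetric QCD with 4 Flavors, to All Instanton Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Seiberg–Witten curve for $SU(2)$ with four flavors is tied to the instanton calculus by two infinite series, which have been known only through two instantons. Localization does not supply them directly, because it regulates small instantons differently. Here we determine both series. For $SU(N)$ with $N_F\le 2N$, we show that the unregulated instanton integrals converge. They follow from Nekrasov's free energy by subtracting its polynomial part in $\epsilon$ and redefining the coupling by a series read off from that polynomial. For $SU(2)$, the microscopic coupling is a logarithmic derivative of a Virasoro block at $c=25$. We recover the known two-instanton numbers and give the four-instanton ones. Every odd prime occurs in the denominators, so $SL(2,\mathbb Z)$ cannot act on the microscopic coupling by fractional linear transformations.

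## 1. Review of the ambiguity in the $N_F=4$ solution

Dorey, Khoze and Mattis [1] reconciled the four-flavor curve of Seiberg and Witten [2] with the instanton calculus by reinterpreting its parameters. The coupling in the curve is the effective coupling $\tau_{\rm eff}$ of the massless theory, and its modulus $\tilde u$ is not $u=\langle{\rm Tr}A^2\rangle$. Instead,

$$\tau_{\rm eff}=\tau+\frac i\pi\sum_{n=0,2,4,\dots}c_nq^n,\qquad q=e^{i\pi\tau},\tag{1}$$

$$\tilde u=u\Big(\frac{d\tau_{\rm eff}}{d\tau}\Big)^{-1}+R\sum_{n=0,2,4,\dots}\alpha_nq^n,\qquad R=\tfrac12\sum_fm_f^2 .\tag{2}$$

Here $\tau$ is the Pauli–Villars coupling, and $c_0=4\log2$. The coefficients $c_2$ and $\alpha_2$ come from explicit two-instanton integrations [3, 4]. The higher ones were left open in [1], as was the question whether the theory is also modular in $\tau$.

Later work replaced the instanton moduli space by its noncommutative resolution. Hollowood [5] compared the two calculations at the lowest orders, using [3, 6]. He found that they differ by a change of coupling and by VEV-independent terms. Nekrasov [7] then evaluated the resolved integrals to all orders, and these reproduce the curves [8]. His instanton parameter $x$ obeys [9, 10]

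$$x=\vartheta_2^4(\tau_{\rm eff})/\vartheta_3^4(\tau_{\rm eff}).\tag{3}$$

An $Sp(1)$ contour prescription gives a second coupling, algebraically related to $x$ [11], and recent work extends the modular analysis to higher rank [12].

Neither coupling is the $q$ of Eq. (1). Equation (3) contains odd instanton terms, while the $Sp(1)$ prescription gives $c_2=-2^{-6}$ rather than $-7/(2^63^5)$. Vartanov and Teschner [13] suggested that such redefinitions reflect the structure of the Uhlenbeck compactification. To our knowledge, however, the original integrals have not been evaluated beyond two instantons in the conformal theory.

| Quantity | Previously | This paper |
|---|---|---|
| $c_2$ | $-7/(2^63^5)$ [3] | reproduced |
| $\alpha_0,\ \alpha_2$ | $-1/3,\ \ 37/(2^53^3)$ [1, 4] | reproduced |
| $c_4$ | unknown | $-5249369/(2^{15}3^{10}5^5)$ |
| $\alpha_4$ | unknown | $652703/(2^{13}3^85^2)$ |
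| all $c_n,\ \alpha_n$ | unknown | Eqs. (20), (23) |
| $SU(N)$, $N_F=2N$ | one instanton [5, 6] | all orders, Eq. (5) |

**Table 1.** Coefficients in the unregulated instanton calculus. No previously known entry is used as input.

Our main result holds for any $N\ge2$ and $N_F\le2N$. Let $Z(q)=\sum_{k\ge1}Z_kq^k$ generate the centered collective coordinate integrals over ordinary instantons. (For $N_F<2N$, read $\Lambda^{2N-N_F}$ for $q$.) Let $\mathcal Z$ be Nekrasov's $U(N)$ partition function, and set

$$\widetilde Z(x)=\epsilon^2\log\mathcal Z(x)\big|_{\epsilon_1=\epsilon_2=\epsilon}.\tag{4}$$

Each coefficient of $\widetilde Z$ is rational in $\epsilon$. Let $P(x)$ collect their polynomial parts at large $\epsilon$, and let $b(x)$ be the coefficient of ${\rm tr}\,a^2$ in $P$, where $a$ is the VEV. We will show that

$$\boxed{\ Z(q)=\big[\widetilde Z(x)-P(x)\big]_{\epsilon=0},\qquad q=x\,e^{-2b(x)} .\ }\tag{5}$$

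For $SU(2)$ with four flavors, this gives

$$\boxed{\ i\pi\tau=\partial_\Delta\log\mathcal B(\Delta;x)\big|_{\Delta=1},\ }\tag{6}$$

with $x$ as in Eq. (3). Here $\mathcal B=x^\Delta(1+\cdots)$ is the Virasoro four-point block with $c=25$, internal weight $\Delta$, and all external weights equal to 1. Series in $q$ and $x$ are treated as formal throughout.

We derive Eq. (5) in Sec. 2 by applying Stokes' theorem on a compactified moduli space, which is constructed in Appendix A. Section 3 treats four flavors and contains our conclusions. The arithmetic is collected in Appendix B.

Two of the ideas are borrowed. Resolution by iterated real blow-ups is due to Albin and Melrose, and was applied to quiver varieties by Dimakis and Rochon [14]. We need in addition the behavior of the connection at the boundary. The appearance of a polynomial part parallels quasimap wall-crossing, and especially Nesterov's comparison of Hilbert schemes with Fulton–MacPherson spaces [15].

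## 2. Matching the ordinary and resolved instanton integrals

### 2.1. The integrals as differential forms

The centered ADHM data are $y=(B_1,B_2,I,J)$. The $B_i$ are traceless $k\times k$ matrices, $I$ is $k\times N$, and $J$ is $N\times k$. We write $w=(I,J)$ and

$$\mu=\Big(\textstyle\sum_i[B_i,B_i^\dagger]+II^\dagger-J^\dagger J,\ \ [B_1,B_2]+IJ\Big),\qquad\zeta=(1,0).\tag{7}$$

The ordinary moduli space $\mathcal M_k$ consists of the free $U(k)$ orbits in $\mu=0$. The resolved space is $\widetilde{\mathcal M}_k=\mu^{-1}(\zeta)/U(k)$. Both have complex dimension $2Nk-2$. Both carry the $U(k)$ connection $\theta$ whose value on a displacement $dy$ is the generator $\xi$ minimizing $|dy-\xi y|^2$.

Let $V_a$ generate the color rotation by the traceless matrix $a={\rm diag}(a_u)$, whose entries are distinct. Let $V_0$ rotate all components of $y$ by a common phase. Put $V=V_a+\epsilon V_0$ and $d_V=d-\iota_V$, and let $\chi$ be the equivariant curvature of $\theta$. We absorb factors of $2\pi i$ so that an isolated fixed point contributes the inverse product of its weights. Define

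$$\eta=\langle V_{\bar a}y,\ dy-\theta y\rangle,\qquad\mathcal E_k=\prod_{f=1}^{N_F}\det(\hat m_f+\chi),\qquad\hat m_f=m_f/\sqrt2 .\tag{8}$$

We will compare three integrals:

$$Z_k=\int_{\mathcal M_k}e^{d_V\eta}\mathcal E_k,\qquad\widetilde Z_k=\int_{\widetilde{\mathcal M}_k}e^{d_V\eta}\mathcal E_k,\qquad P_k=\int_{\widetilde{\mathcal M}_k}\mathcal E_k .\tag{9}$$

At $\epsilon=0$, the first is the collective coordinate integral of [3, 6], in the form given in [5, 16]. The adjoint fermion zero modes become one-forms, the instanton action is $-d_V\eta$, and the quark zero modes produce $\mathcal E_k$. For now, $\widetilde Z$ and $P$ denote the generating functions of the other two integrals. Their agreement with the definitions of Sec. 1 is shown in Secs. 2.4 and 2.5.

Our mass convention for $\mathcal Z$ is symmetric: the box $(i,j)$ of the $u$th Young diagram contributes $\prod_f\big(\hat m_f+a_u+(i-\frac12)\epsilon_1+(j-\frac12)\epsilon_2\big)$.

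### 2.2. A compactification by bubbles

Viewed from far away, $\widetilde{\mathcal M}_k$ resembles the cone $\mu=0$, including its small-instanton singularities. Appendix A turns this picture into a space $\overline{\mathcal M}_k$ with the following properties.

**(a)** It is a compact manifold with corners, with interior $\widetilde{\mathcal M}_k$. The connection $\theta$ and the vector field $V$ extend smoothly to it.

**(b)** Its faces are labeled by decompositions $k=k'+l_1+\dots+l_n$, other than $k'=0,\ n=1$. An interior point of a face consists of:

- a regular instanton $y'$ of charge $k'$ and distinct points $X_1,\dots,X_n\in\mathbb R^4$, modulo overall translations and dilations;
- for each $i$, a "bubble" in $\widetilde{\mathcal M}_{l_i}$, whose color space $\mathbb C^N$ is the fiber $E_{X_i}$ of the gauge bundle of $y'$.

Bubbles of equal charge are unordered, and $E$ is trivial if $k'=0$. On the face, $\theta$ is block diagonal. The first block is the connection of $y'$. The $i$th bubble has its own connection, with $d$ replaced by the covariant derivative of the ADHM connection on $E$ at $X_i$.

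**(c)** Write $\eta=\lambda\hat\eta$ with $\lambda=|w|^2$. Then $\hat\eta$ and $\lambda^{-1/2}$ extend smoothly, and $\lambda=\infty$ precisely on the faces with $k'>0$. On those faces $\hat\eta$ is the corresponding form of $y'$. On the faces with $k'=0$, $\eta$ is the sum of the forms of the bubbles.

**(d)** $\iota_{V_a}\hat\eta>0$ wherever $\lambda=\infty$.

We take $\epsilon$ small, or else $a$ real and $\epsilon$ imaginary of any size. In both cases (d) gives ${\rm Re}\,\iota_V\hat\eta>0$ where $\lambda=\infty$. Thus $e^{d_V\eta}$ is smooth on $\overline{\mathcal M}_k$ and vanishes on the faces with $k'>0$. So $\widetilde Z_k$ and $P_k$ converge absolutely.

The space $\mathcal M_k$ is a cone, whose link $L_k$ is the interior of the face $k'=k$. Using $\lambda$ as the radial coordinate, as in the scale integration of [16], we find

$$Z_k=\int_{L_k}\hat\eta\int_0^\infty d\lambda\;e^{\lambda\,d_V\hat\eta}\,\mathcal E_k=-\int_{L_k}\frac{\hat\eta}{d_V\hat\eta}\,\mathcal E_k .\tag{10}$$

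The last integrand is smooth on the compact closure of $L_k$, and the radial integral is exponentially damped. Hence $Z_k$ also converges absolutely.

The integral $P_k$ makes sense for any $a\in\mathfrak u(N)$. It is an invariant polynomial in $a$, and is homogeneous in $(a,\hat m,\epsilon)$ of degree

$$kN_F-(2Nk-2)=2-k(2N-N_F)\le2 .$$

Its part quadratic in $a$ is therefore $b_k\,{\rm tr}\,a^2+b_k'({\rm tr}\,a)^2$, where $b_k$ and $b_k'$ are pure numbers. They vanish unless $N_F=2N$.

### 2.3. The contact terms

The difference $\widetilde Z_k-P_k$ is a boundary term, because

$$(e^{d_V\eta}-1)\,\mathcal E_k=d_V(\psi\,\mathcal E_k),\qquad\psi=\hat\eta\int_0^\lambda d\lambda'\,e^{\lambda'd_V\hat\eta}.\tag{11}$$

By (c) and (d), $\psi$ is smooth on $\overline{\mathcal M}_k$, and it equals $-\hat\eta/d_V\hat\eta$ where $\lambda=\infty$. We may apply Stokes' theorem face by face.

Consider first $k'=0$. Up to permutations and a set of measure zero, the face is $S^{4n-5}\times\prod_i\widetilde{\mathcal M}_{l_i}$, with $n\ge2$. The form $\psi\mathcal E_k$ has no components along the sphere, so these faces contribute nothing.

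For $k'>0$, the form $\mathcal E_k$ factorizes by (b). We first integrate over the bubbles. Coupling a bubble to the connection on $E$ is the Chern–Weil substitution [17]. Thus the $i$th bubble gives $P_{l_i}$, with $a$ replaced by the equivariant curvature of $E$ at $X_i$. This is a differential form of degree at most four.

All other factors are pulled back from $L_{k'}$. To saturate the $4n$ integrations over the $X_i$, each bubble must therefore supply its four-form along $X_i$. That four-form involves only the ordinary field strength of $y'$, which is traceless. It equals $2b_{l_i}{\rm ch}_2(E)$, and integrates to $-2k'b_{l_i}$. The remaining integral over $L_{k'}$ is Eq. (10). Summing over faces gives

$$\widetilde Z_k-P_k=\sum_{k'=1}^kZ_{k'}\sum_{n\ge0}\frac1{n!}\sum_{l_1+\dots+l_n=k-k'}\ \prod_{i=1}^n(-2k'b_{l_i}).$$

With $b(x)=\sum_lb_lx^l$, this exponentiates:

$$\widetilde Z(x)=P(x)+Z\big(x\,e^{-2b(x)}\big).\tag{12}$$

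### 2.4. Relating the resolved integrals to Nekrasov's function

Next we localize $\gamma_k=e^{d_V\eta}\mathcal E_k$ on $\overline{\mathcal M}_k$, for generic $(a,\epsilon)$. Since $\langle V_0y,\xi y\rangle$ is proportional to the real moment map, $V_0$ is orthogonal to the $U(k)$ orbits when $\mu=0$. It therefore has no zeros on the boundary.

The fixed locus is then compact and interior, and $\eta$ vanishes on it. Its contribution is $\epsilon^2\mathcal Z_k$, where $\mathcal Z_k$ is the coefficient of $x^k$ in $\mathcal Z$. The factor $\epsilon^2$ removes the center of mass. The localization formula with boundary reads

$$\widetilde Z_k=\epsilon^2\mathcal Z_k+\int_{\partial\overline{\mathcal M}_k}\frac{\nu}{d_V\nu}\,\gamma_k .\tag{13}$$

Here $\nu$ is any invariant one-form with $\iota_V\nu=1$ away from the fixed locus. The formula follows by writing $\gamma_k=d_V(\nu\gamma_k/d_V\nu)$ outside a small tube around that locus [17].

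Only the faces with $k'=0$ contribute, since $\gamma_k$ vanishes on the others. Near them we choose $\nu\propto\langle V_0y,dy-\theta y\rangle$. On each such face, $\nu$ is then pulled back from $S^{4n-5}$, while $\gamma_k=\prod_i\gamma_{l_i}$.

The same formula, applied to the constant 1 on a ball in $\mathbb C^{2n-2}$, gives $\int_{S^{4n-5}}\nu/d_V\nu=-\epsilon^{2-2n}$. Hence

$$\mathcal Z_k=\sum_{n\ge1}\frac1{n!}\sum_{l_1+\dots+l_n=k}\ \prod_{i=1}^n\frac{\widetilde Z_{l_i}}{\epsilon^2},$$

which is Eq. (4). The integrals are continuous in the parameters, so the result extends to nongeneric values, including $\epsilon=0$.

### 2.5. Fixing the contact terms

It remains to compute $P$. On $\mathcal M_k$ we have just seen that $\theta(V_0)=0$. Consequently $\mathcal E_k$ is independent of $\epsilon$ there. All the $\epsilon$ dependence of Eq. (10) resides in

$$d_V\hat\eta=d\hat\eta-\iota_{V_a}\hat\eta-\epsilon\kappa,\qquad\kappa=\iota_{V_0}\hat\eta .\tag{14}$$

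Take $a$ real and let $\epsilon\to i\infty$. Since $\kappa$ is real, $|\iota_{V_a}\hat\eta+\epsilon\kappa|\ge\iota_{V_a}\hat\eta$. By (d), the integrand of Eq. (10) is bounded uniformly in $\epsilon$. It tends to zero wherever $\kappa\neq0$.

Now $\lambda\kappa$ is a constant multiple of the Kähler moment map of $V_a$. By (d), $V_a$ has no zeros on $\mathcal M_k$, so $\kappa$ vanishes only on a hypersurface. Dominated convergence gives $Z_k\to0$.

The $b_l$ do not depend on $\epsilon$, so Eq. (12) now implies $\widetilde Z_k-P_k\to0$. But $\widetilde Z_k$ is rational in $\epsilon$, and $P_k$ is polynomial. Therefore $P_k$ is the polynomial part of $\widetilde Z_k$. This identity extends analytically to complex $a$. Setting $\epsilon=0$ in Eq. (12) completes the derivation of Eq. (5).

As a first check, take one instanton:

$$\widetilde Z_1=(-1)^{N-1}\oint\frac{d\phi}{2\pi i}\,\frac{2\epsilon\prod_f(\phi+\hat m_f)}{\prod_u\big((\phi-a_u)^2-\epsilon^2\big)},\tag{15}$$

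where the contour encloses the points $\phi=a_u+\epsilon$. For $N_F=2N$, expand at large $\epsilon$ and put $z=\phi^2/\epsilon^2$. This gives

$$(-1)^{N-1}b_1=\mathop{\rm Res}_{z=1}\frac{z^{N-1/2}(z+1)}{(z-1)^{N+2}}=\frac1{4^N}\binom{2N}{N-1}.\tag{16}$$

Up to the sign convention for $x$, this is the coupling shift that Hollowood [5] extracted from the direct integration in [6].

## 3. Resolving the ambiguity for $N_F=4$

We now set $N=2$, with VEV ${\rm diag}(a,-a)$. In the normalization of [1],

$$i\pi\mathcal F=a^2\log(q/16)+\Phi(a,m)-Z(q).\tag{17}$$

Here $\Phi$ is the $q$-independent one-loop term, which vanishes for massless quarks. Equations (5) and (15) give $Z_1=-\prod_fm_f/8a^2$, in agreement with the one-instanton normalization of [3].

By the AGT relation [10], $\mathcal Z$ is a Virasoro block times a power of $1-x$. At $\epsilon_1=\epsilon_2=\epsilon$, the central charge is 25 and the internal weight is $\Delta=1+\delta$, with $\delta=-a^2/\epsilon^2$. The external weights are $1-(\hat m_1\pm\hat m_2)^2/4\epsilon^2$ and $1-(\hat m_3\pm\hat m_4)^2/4\epsilon^2$.

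Define $\tau_{\rm eff}$ provisionally by Eq. (3), and let $Q=16e^{i\pi\tau_{\rm eff}}$. Zamolodchikov's elliptic form of the block [18] gives

$$\widetilde Z=-a^2\log\frac Qx+\Big(\epsilon+\tfrac12\sum_f\hat m_f\Big)^2\log(1-x)+(2R-4\epsilon^2)\log\vartheta_3+\epsilon^2\log H .\tag{18}$$

The series $H$ is generated by the recursion stated in Appendix B, and tends to 1 as $\delta\to\infty$. It depends on the masses only through $SO(8)$ invariants. Its large-$\epsilon$ expansion therefore has the form

$$\log H=f_0(Q)+\delta f_1(Q)+\frac R{\epsilon^2}f_2(Q)+O(\epsilon^{-4}).\tag{19}$$

The polynomial $P$ consists of the first three terms of Eq. (18), together with $\epsilon^2f_0-a^2f_1+Rf_2$. Since ${\rm tr}\,a^2$ is now $2a^2$, Eq. (5) becomes

$$\log q=\log Q+f_1(Q),\tag{20}$$

$$i\pi\mathcal F=a^2\log(Q/16)+\Phi-\mathcal H+Rf_2(Q),\qquad\mathcal H=\lim_{\epsilon\to0}\epsilon^2\log H=O(m^4/a^2).\tag{21}$$

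For massless quarks $\mathcal F=\tau_{\rm eff}a^2$, so $\tau_{\rm eff}$ is indeed the effective coupling. Comparison with Eq. (1) gives $\sum_{n>0}c_nq^n=f_1(Q)$. The massless block is $Q^\delta H$ times a factor independent of $\Delta$, so Eq. (20) is the same as Eq. (6).

The first nontrivial coefficient can be checked directly from the level-two block,

$$\mathcal B=x^\Delta\Big[1+\frac\Delta2x+\frac{(\Delta+1)^2(8\Delta^2+17\Delta+8)}{4(4\Delta+5)^2}\,x^2+\cdots\Big].$$

Equation (6) gives $\log q=\log x+\frac x2+\big(\frac{110}{243}-\frac14\big)x^2+\cdots$. On the other hand, $\log Q=\log x+\frac x2+\frac{13}{64}x^2+\cdots$. The linear terms cancel, and

$$c_2=\frac{110}{243}-\frac{29}{64}=-\frac7{2^63^5},$$

which is the value obtained in [3] by explicit integration.

We turn to the modulus. Here we use the established relation between Nekrasov's function and the curve [8, 9, 19]. It states that $a^2\log(Q/16)+\Phi-\mathcal H$ is $i\pi$ times the prepotential of the curve with coupling $\tau_{\rm eff}$. It also states that $\tilde u$ differs from $2Q\partial_Q$ of this expression by a term independent of $a$.

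That term can be read off at large $a$. To first order in $R$, the branch points of the curve are $e_i\tilde u+e_i^2R$, in the notation of [1, 2]. Their differences are $(e_i-e_j)(\tilde u-e_kR)$, with $i,j,k$ distinct. Halphen's identity reads

$$Q\partial_Q\log(e_i-e_j)=\tfrac13E_2(\tau_{\rm eff})+e_k .$$

The differences are therefore those of the massless curve, with $\tilde u\to\tilde u+\frac13E_2R$ and a shifted coupling. The period $da/d\tilde u=(8\tilde u)^{-1/2}$ of the massless curve does not depend on the coupling. Hence

$$\tilde u=2a^2-\tfrac13E_2R+O(m^4/a^2).\tag{22}$$

The instanton calculus obeys Matone's relation $u=2\pi i\,q\partial_q\mathcal F$, also for massive quarks [1]. Thus $u\,(d\tau_{\rm eff}/d\tau)^{-1}=2\pi i\,Q\partial_Q\mathcal F$. Equations (21) and (22) now give Eq. (2), with

$$\sum_n\alpha_nq^n=-\tfrac13E_2(\tau_{\rm eff})-2Qf_2'(Q).\tag{23}$$

From Appendix B,

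$$f_1=-\frac{7\,Q^2}{2^63^5}-\frac{311041\,Q^4}{2^{15}3^85^5}+\cdots,\qquad f_2=-\frac{5\,Q^2}{2^63^3}-\frac{3023\,Q^4}{2^{14}3^65^2}+\cdots .\tag{24}$$

Also $-\frac13E_2=-\frac13+\frac{Q^2}{32}+\frac{3Q^4}{2^{13}}+\cdots$. So $\alpha_0=-\frac13$, and

$$\alpha_2=\frac1{32}+\frac5{432}=\frac{37}{2^53^3}.$$

This is the value deduced in [1] from the three-flavor integration of Aoyama et al. [4]. Substituting $Q^2=q^2-2c_2q^4+\cdots$ gives the next order:

$$c_4=-\frac{5249369}{2^{15}\,3^{10}\,5^5},\qquad\alpha_4=\frac{652703}{2^{13}\,3^8\,5^2}.\tag{25}$$

We close with four remarks.

**(i)** Equations (20), (21) and (23) remove the infinite ambiguity found in [1]. Both $\mathcal F$ and $u$ are now determined as functions of $a$, the masses, and the microscopic $\tau$.

**(ii)** For $N_F<2N$ we have $b=0$, and $P_k=0$ whenever $k(2N-N_F)>2$. The ordinary and resolved integrals therefore agree at every order, apart from VEV-independent terms at $k\le2$. This establishes, for SQCD, the premise of [5] that noncommutativity leaves the physical prepotential unchanged.

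**(iii)** The modularity in $\tau$ hoped for in [1] does not hold. Precisely, no meromorphic function $\tau(\tau_{\rm eff})$ on the upper half-plane has the expansion (20) and undergoes a fractional linear transformation whenever $\tau_{\rm eff}$ undergoes a modular one.

To see this, we use a result of Appendix B. For every odd prime $p$, the denominator of $c_{p-1}$ contains exactly $p^5$, while the earlier denominators are prime to $p$. The same holds for the coefficients of $f_1$.

Suppose such a function existed. With $D=Q\partial_Q$, its Schwarzian derivative would be a constant multiple of

$$\frac{D^3f_1}{1+Df_1}-\frac32\Big(\frac{D^2f_1}{1+Df_1}\Big)^2 .$$

This would be a meromorphic modular form of weight four, regular at the cusp, with rational coefficients. It would thus be $E_4$ times a rational function of $j$ over $\mathbb Q$, and only finitely many primes could divide its denominators. But its coefficient of $Q^{p-1}$ has $p^5$ in the denominator for every odd $p$, which is a contradiction. Duality in $\tau_{\rm eff}$ is unaffected.

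**(iv)** As in [1], the coupling $\tau$ is defined by the collective coordinate integrals over smooth instantons. Other schemes describe the same low-energy physics. We have not studied the convergence of the series (20) and (23), and the numbers (25) have not been compared with a direct four-instanton integration.

## Appendix A. Construction of the compactification

Consider the solutions of $\mu(y)=s^2\zeta$ with $s\ge0$ and $|y|^2+s^2=1$. They form a compact set. The part with $s>0$, divided by $U(k)$, is $\widetilde{\mathcal M}_k$, through the map $y\mapsto y/s$.

Nontrivial stabilizers occur only at $s=0$. There every solution is conjugate to

$$y_0=y'\oplus X_11_{l_1}\oplus\dots\oplus X_n1_{l_n},\tag{26}$$

with $y'$ regular and the $X_i$ distinct [20]. Its stabilizer is $\prod_iU(l_i)$.

We blow up these strata by introducing polar coordinates in their normal directions, in order of decreasing dimension of the stabilizer. The closure of the region $s>0$, divided by $U(k)$, is $\overline{\mathcal M}_k$.

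### A.1. Smoothness

We prove (a) by induction on the stabilizer, using a class of local models that is preserved by each blow-up.

In a local model, a compact group $G$ acts on a sum $Y$ of ADHM spaces. There are parameters $v$ near zero, some of them restricted to be nonnegative, and a variable $\sigma\ge0$. The constraint is $\mu(y)=\sigma^2\zeta$. The connection is the $\xi\in\mathfrak g$ minimizing

$$|dy+\beta-\xi y|_g^2 ,$$

where the vector-valued one-form $\beta$ contains only $dv$ and $d\sigma$. The data $\mu,g,\beta$ are equivariant and smooth in $(v,\sigma,y)$. We require two conditions:

1. At $v=0$, $\mu$ and $g$ are the flat moment map and metric.
2. For every $\xi\in\mathfrak g$, the component $\mu(\xi)$ and its $y$-derivative vanish wherever $\xi y=0$.

The original problem is such a model, with $\sigma=s$. We leave the normalization of $(y,\sigma)\ne0$ free, which only adds a factor $\mathbb R_+$.

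Take a solution $y_0$ at $v=0$. If its stabilizer is trivial, $d\mu$ is onto. The solution set is then a manifold with corners, with $v$ and $\sigma$ among its coordinates, and $\theta$ is smooth. Otherwise $\sigma=0$, and the stabilizer $G'$ gives an invariant splitting $\mathfrak g=\mathfrak g'\oplus\mathfrak m$. We proceed in two steps.

**Passing to a slice.** Let $\mathsf I_c$ denote the three complex structures. Since $\mu(y_0)=0$, the four spaces $\mathfrak my_0$ and $\mathsf I_c\mathfrak my_0$ are mutually orthogonal. Their complement splits as $Y_0\oplus Y'$, where $G'$ acts trivially on $Y_0$ and has no fixed vector in $Y'$. In Sec. A.2 we identify $Y'$ as a sum of ADHM spaces. A slice to the orbit is

$$y=y_0+h+e+z,\qquad h\in\textstyle\bigoplus_c\mathsf I_c\mathfrak my_0,\quad e\in Y_0,\quad z\in Y' .$$

The implicit function theorem solves the $\mathfrak m$ components of the constraint for $h(v,\sigma,e,z)$. This solution is $G'$-equivariant, and at $v=0$ it vanishes to second order at the origin.

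The remaining components are $\mu'(z)=\sigma^2\zeta$. They inherit condition 2, since $\xi z=0$ implies $\xi y=0$ for $\xi\in\mathfrak g'$. At the origin of the parameters, the quadratic part of $\mu'$ is the flat moment map of $Y'$.

For the connection, minimize first over $\mathfrak m$. This expresses $\theta_{\mathfrak m}$ as a smooth affine function of the $\mathfrak g'$ component $\theta'$. Completing the square then shows that $\theta'$ minimizes $|dz+\beta'-\xi z|^2_{g'}$. Here $g'$ and $\beta'$ are smooth and equivariant, and $g'$ is the flat metric at the origin.

**Blowing up.** The stratum is $z=\sigma=0$. Put $(z,\sigma)=r(z',\sigma')$. By condition 2, $\mu'/r^2$ is smooth. It again obeys condition 2, and it is the flat moment map when $v=e=r=0$.

For the connection we need

$$\frac{dz+\beta'}r=dz'+\frac{\beta'}r+z'\,\frac{dr}r .$$

The form $\beta'$ vanishes at $z=0$, because $Y'$ has no fixed vector. So $\beta'/r$ is smooth.

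To handle the last term, let $g_0'$ be the value of $g'$ at $z=0$, with the other variables unchanged. Invariance gives $g_0'(z',\xi z')=0$. We may therefore replace $z'\,dr/r$ by

$$\big(z'-g'^{-1}g_0'z'\big)\,dr/r$$

without changing the minimizer. This expression is smooth.

We have obtained a local model for $G'$, with parameters $(v,e,r)$. Every solution $(z',\sigma')\neq0$ has a strictly smaller stabilizer, so the process terminates. The final charts have boundary coordinates $r_1,\dots,r_j,\sigma$, with

$$s=r_1\cdots r_j\,\sigma .\tag{27}$$

In these charts $U(k)$ acts freely and $\theta$ is smooth. The centers of all blow-ups are invariant under $U(N)$ and the phase rotation, so $V$ lifts as well. This proves (a).

### A.2. The faces

Apply the two steps once, at the point (26). The space $Y_0\oplus Y'$ is defined by the linearized ADHM equations and the background gauge condition. These decouple into blocks:

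- The $(k',k')$ block and the traces of the $(i,i)$ blocks are tangent to the stratum, and form $Y_0$.
- The $(i,j)$ blocks with $i\neq j$ are forced to vanish, since $X_i\ne X_j$.
- The traceless $(i,i)$ blocks are unconstrained.
- The $(i,k')$ blocks, together with the $i$th block of $w$, are annihilated by the ADHM operator $\bar\Delta(X_i)$ of $y'$, whose kernel is $E_{X_i}$.

Thus $Y'$ is the sum of the centered ADHM spaces of charges $l_i$, with color spaces $E_{X_i}$. In the interior of the face $r=0$ we can scale $\sigma'$ to 1. The constraint is then $\mu(z')=\zeta$, so the fiber is $\prod_i\widetilde{\mathcal M}_{l_i}$. The complex orientation tends to the product of those of the stratum and the fiber.

To find the connection, take a path $y=y_0(t)+rz'(t)+O(r^2)$ with $y_0(t)$ of the form (26). Impose $\dot y-\theta y\perp\mathfrak u(k)\,y$. At order $r^0$, this says that $\theta_{\mathfrak m}$ is the $U(k')$ connection of $y'$, which we may gauge to zero along the path.

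Now pair with $\xi y$, for $\xi\in\mathfrak g'$. The vector $\dot y_0$ drops out because it is $G'$-invariant. The $O(r)$ correction to $\theta_{\mathfrak m}$ drops out because $\mathfrak my_0\perp Y'$. At order $r^2$ we are left with

$$\langle\dot z'-\theta'z',\ \xi z'\rangle=0 .$$

Only the projection of $\dot z'$ onto $Y'$ enters, and orthogonal projection onto $E$ defines the ADHM connection. This proves (b).

### A.3. The one-form

If the center of a blow-up has $k'=0$, then $w$ vanishes on it and is divisible by $r$. This happens exactly as long as the stabilizer contains the central $U(1)$ of $U(k)$. Once it does not, the rescaled $w$ is nonzero.

In a chart (27) we therefore have $w=r_1\cdots r_i\,\hat w$. Here $r_1,\dots,r_i$ define the faces with $k'=0$, and $\hat w$ is smooth and nonzero. Since $\langle V_{\bar a}w,w\rangle=0$,

$$\hat\eta=\frac{\langle V_{\bar a}\hat w,\ d\hat w-\theta\hat w\rangle}{|\hat w|^2},\qquad\lambda^{-1/2}=\frac s{|w|}=\frac{r_{i+1}\cdots r_j\,\sigma}{|\hat w|}.$$

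Together with (b), this proves (c).

For (d), note that $\iota_{V_a}\eta$ is the squared norm of $V_a$ on the quotient. Above a point (26) with $k'>0$, it is evaluated on the regular instanton $y'$. A zero of $V_a$ would split $y'$ into solutions of $\mu=0$ with $N=1$. All such solutions have $w=0$ [20], which is impossible for regular $y'$.

Every other boundary point lies in the closure of a face with $k'=0$. On that face, $\iota_{V_a}\hat\eta$ is the average of the corresponding nonnegative quantities for the bubbles, with weights $\lambda_i$. When $\lambda=\sum_i\lambda_i$ is large, the largest $\lambda_i$ is also large and carries at least a fraction $1/n$ of the weight. Induction on $k$ and compactness give a uniform positive lower bound, which persists on the closure. This proves (d).

## Appendix B. The coefficients and their denominators

Set $\epsilon_1=t^{1/2}$ and $\epsilon_2=t^{-1/2}$, so that $\delta=-a^2$ and the case of interest is $t\to1$. The recursion of [18] for $H=\sum_nH_nQ^n$ is

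$$H(\delta)=1+\sum_{r,s\ge1}\frac{Q^{rs}\rho_{rs}}{\delta-\delta_{rs}}\,H(\delta_{rs}+rs),\qquad\delta_{rs}=-\tfrac14(r\epsilon_1+s\epsilon_2)^2,$$

$$\rho_{rs}=\frac12\,\frac{\prod_f\prod_{i,j}\big(\hat m_f+\frac12(i\epsilon_1+j\epsilon_2)\big)}{\prod'_{i,j}(i\epsilon_1+j\epsilon_2)}.\tag{28}$$

In the numerator, $i=1-r,3-r,\dots,r-1$ and $j=1-s,3-s,\dots,s-1$. In the denominator, $1-r\le i\le r$ and $1-s\le j\le s$, with $(0,0)$ and $(r,s)$ omitted. For even $n$, this gives

$$\rho_{n1}=\frac{\prod_f\prod_{i=1,3,\dots,n-1}(\hat m_f^2-i^2t/4)}{2\,n!\,(n-1)!\;t^{n-1}\prod_{i=1}^{n-1}(i^2t-1/t)},\tag{29}$$

and $\rho_{1n}$ follows from $t\to1/t$.

**(i)** To obtain Eq. (24), work to first order in $R$. Residues with $rs$ odd contain $\prod_f\hat m_f$ and drop out. The residue $\rho_{22}$ vanishes as $t\to1$, since its numerator has a zero of order at least six and its denominator only a double zero. We are left with

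$$(t-t^{-1})\rho_{21}=\frac{t^2(t-4R)}{2^{10}},\qquad(t-t^{-1})\rho_{41}=\frac{81\,t^4(9t-40R)}{2^{21}(4t-t^{-1})(9t-t^{-1})}.$$

The terms $(n,1)$ and $(1,n)$ combine in the form $[g(t)-g(1/t)]/(t-1/t)$, whose limit is $g'(1)$. With $D_p=\delta+p^2/4$, we find

$$2^{10}H_2=\frac{3-8R}{D_3}-\frac{3-12R}{4D_3^2},$$

$$2^{26}H_4=\frac{279-1464R}{D_3}-\frac{63-408R}{D_3^2}+\frac{2025-4680R}{D_5}-\frac{3645-16200R}{D_5^2}.$$

As a check, the coefficient of $1/\delta$ at large $\delta$ is $2^{-10}(3-8R)(Q^2+3Q^4/256+\cdots)$. This is proportional to $1-E_2$, as required by [19]. Differentiating

$$\log H=H_2Q^2+\big(H_4-\tfrac12H_2^2\big)Q^4+\cdots$$

with respect to $\delta$ and $R$ at $\delta=R=0$ gives Eq. (24).

**(ii)** Now set the masses to zero, fix an odd prime $p$, and let $n=p-1$. Call a rational number $p$-integral if its denominator is prime to $p$.

For $k\le n$, the recursion shows that the poles of $\mathcal Z_k$ in $a$ are simple and lie at $4a^2=(r\epsilon_1+s\epsilon_2)^2$, with $rs\le k$. The Kac determinant excludes any other denominator apart from powers of $\epsilon_1\epsilon_2$. Multiply $\mathcal Z_k$ by these factors to get a polynomial.

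By the Young diagram formula [7], this polynomial is also a $p$-integral polynomial divided by a product of tangent weights. None of those weights vanishes identically modulo $p$, because $k<p$. By Gauss's lemma, its coefficients are $p$-integral. Passing from $\mathcal Z$ to $H$, or taking logarithms, introduces no factor $1/p$ through order $n$.

At $t=1$ the denominators become $4\delta+(r+s)^2$, with $r+s\le rs+1\le p$. They are prime to $p$ at $\delta=0$, except when $k=n$ and $\{r,s\}=\{1,n\}$. So the coefficients of $f_1$ below order $n$ are $p$-integral, and

$$H_n=\frac{g_0}{D_p^2}+\frac{g_1}{D_p}+\cdots .$$

Here $g_0$ and $g_1$ are $p$-integral, as are the Taylor coefficients of the remainder at $\delta=0$. From Eq. (29),

$$g_0=\lim_{t\to1}\rho_{n1}\,(\delta_{n1}-\delta_{1n})=-\frac{(n^2-1)\,\big((n-1)!!\big)^8}{2^{4n+2}\,(n!)^2\,(n-1)!\,(n-2)!}.$$

Since $n^2-1=p(p-2)$, the number $g_0$ contains exactly one factor of $p$. The derivative of $H_n$ at $\delta=0$ is

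$$-\frac{2^7g_0}{p^6}-\frac{2^4g_1}{p^4}+(p\text{-integral}),$$

so its denominator contains exactly $p^5$. The logarithm in Eq. (19) and the inversion of Eq. (20) add only $p$-integral terms at this order. The same power therefore occurs in $f_1$ and in $c_{p-1}$, as claimed in Sec. 3.
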